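# The high-temperature free energy of the XXZ chain from the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göhmann, Goomanee, Kozlowski and Suzuki proved that at high temperature the free energy of the spin-1/2 XXZ chain is given by the non-linear integral equation of Klümper and of Destri and de Vega. We give a short proof. It needs no spectral analysis uniform in the Trotter number, no exchange of limits and no cluster expansion. The quantum transfer matrix is diagonalised only at fixed Trotter number and arbitrarily small inverse temperature. The Schwarz lemma then supplies the uniformity.

## 1. Statement and context

Let $J\neq0$ and $h$ be real, and let $\Delta=\cosh\eta\in\mathbb R\setminus\{\pm1\}$. On a ring of $L\ge2$ spins put

$$H_L=H_L^0-hS,\qquad H_L^0=J\sum_{j=1}^L\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta(\sigma^z_j\sigma^z_{j+1}+1)\big),\qquad S=\tfrac12\sum_{j=1}^L\sigma_j^z .$$

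Write $\beta=1/T$ and $Z_L=\operatorname{tr}e^{-\beta H_L}$. The free energy $f$ is defined by $-\beta f=\lim_{L\to\infty}L^{-1}\ln Z_L$. Set

$$\kappa=J\sinh\eta,\qquad E(x)=\coth x-\coth(x+\eta),\qquad K(x)=\coth(x-\eta)-\coth(x+\eta),\qquad e_0=h+2\kappa E .$$

Let $\rho=\operatorname{dist}(\eta,i\pi\mathbb Z)$, and fix any $\epsilon>0$ with

$$\epsilon<\tfrac14\min(1,\rho),\qquad \epsilon\max_{|x|\le2\epsilon}|K(x)|\le\tfrac12 .\tag{1}$$

Let $\mathbb D=\{|x|<\epsilon\}$ and let $\Gamma$ be its positively oriented boundary. All contour integrals are over $\Gamma$, and $C(\Gamma)$ carries the supremum norm. Define

$$(\mathcal Kg)(x)=\oint K(x-y)\,g(y)\,\frac{dy}{2\pi i}.$$

The integral equation is

$$\mathfrak A=-\beta e_0-\mathcal K\ln(1+e^{\mathfrak A}).\tag{2}$$

The logarithm is continued along $\Gamma$ from its principal value at $x=\epsilon$. If $\|\mathfrak A\|\le1$, then $\operatorname{Re}e^{\mathfrak A}>0$, so this is the principal branch on all of $\Gamma$.

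**Theorem.** There is $\beta_0>0$ such that the following hold for $0<\beta<\beta_0$.

**(a)** Equation (2) has exactly one solution $\mathfrak A$ in the closed unit ball of $C(\Gamma)$.

**(b)** The limit defining $f$ exists, and

$$-\beta f=\Phi(\beta):=\frac{\beta h}2-2\beta J\Delta+\oint E(y)\ln\big(1+e^{\mathfrak A(y)}\big)\frac{dy}{2\pi i}.\tag{3}$$

**(c)** $-\beta f=\ln2-\beta J\Delta+O(\beta^2)$.

**(d)** Suppose $\eta=-i\zeta$ with $0<\zeta<\pi$. Let $\mathcal B_{\mathfrak c}$ be the set of holomorphic functions on the strip $\mathcal S=\{|\operatorname{Im}x|<\rho/2\}$ that are bounded by $\mathfrak c=\sup_{\mathcal S}|\mathcal Ke_0|$. Then $\mathfrak A$, extended to $\mathcal S$ by (2), is also the unique solution of (2) with $\beta^{-1}\mathfrak A+e_0\in\mathcal B_{\mathfrak c}$.

This contains the main theorem of [1] (Theorem 1.1 there), which is stated for $J,h>0$ and generic $\zeta$. Indeed, for $\eta=-i\zeta$ we have $\rho=\min(\zeta,\pi-\zeta)$ and

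$$e_0(x)=h-\frac{2J\sin^2\zeta}{\sinh x\,\sinh(x-i\zeta)},$$

$$\frac{E(x)}{2\pi i}=\frac{-\sin\zeta}{2\pi\sinh x\,\sinh(x-i\zeta)},\qquad \frac{K(x)}{2\pi i}=\frac{-\sin2\zeta}{2\pi\sinh(x+i\zeta)\sinh(x-i\zeta)} .$$

Since $\mathfrak A$ has a pole at $0$, the phrase "unique solution on $\mathcal B_{\mathfrak c}$" in [1] refers to the regular part $\beta^{-1}\mathfrak A+e_0$; see [1, §5.2]. That statement is (d), with the same constant $\mathfrak c$. Our logarithm is the one defined in [1, §4]. (Its restatement in Theorem 1.1 of the arXiv version carries a stray factor $1/2\pi i$.)

### Previous results

The quantum transfer matrix method goes back to M. Suzuki [2] and Koma [3]. Formulas (2) and (3) were derived by Destri and de Vega [4] and by Klümper [5]. Those derivations assume that the Trotter and thermodynamic limits commute and that a particular Bethe state is dominant.

Göhmann, Goomanee, Kozlowski and Suzuki [1] proved the formulas at high temperature. To my knowledge theirs is the only earlier proof, and it is the one referred to in the later works [6, 7]. Its hardest part [1, §§2–3] expands arbitrary powers of the quantum transfer matrix $t_N$ and bounds them uniformly in the Trotter number $N$. A resolvent and spectral projector analysis then justifies the exchange of limits.

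### What is new

We replace that analysis with the following argument. A finite-$N$ version of (2) and (3) defines a holomorphic function $\Lambda_N(\beta)$. The difference $\operatorname{tr}t_N^L-\Lambda_N^L$ has a zero of order at least $L$ at $\beta=0$. It is also bounded by $2M^L$ on a disc $|\beta|<r$, with $M$ and $r$ independent of $N$ and $L$. The Schwarz lemma therefore gives

$$\big|\operatorname{tr}t_N^L-\Lambda_N^L\big|\le2(C|\beta|)^L\qquad(N,L\ge1,\ |\beta|<r),\qquad C=M/r.\tag{4}$$

Letting $N\to\infty$ at fixed $L$ yields (b), with an exponential finite-size bound. The spectral gap and the exchange of limits are never used; they follow from (4) as corollaries (§6).

An order of vanishing is a local property, so the Bethe ansatz is needed only for fixed $N$ and $\beta\to0$. In that regime it is easy to see that the Bethe roots are distinct and that the Bethe vector is non-zero. We also solve (2) directly on $\Gamma$, without the rescaling and Taylor remainders of [1, §5].

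Besides elementary analysis and linear algebra, the proof uses only the Yang–Baxter equation and the textbook algebraic Bethe ansatz identity, both stated in §4. No result of [1] is used. We do not treat the by-product of [1] on individual sub-dominant eigenvalues, which plays no part in its main theorem.

Two ideas come from [1]: using the rank of $t_N$ at infinite temperature, and constructing Bethe roots from a fixed point of the integral equation. That a ring of length $L$ reproduces the high-temperature series below order $L$ is familiar from linked-cluster expansions; see [8]. Deducing exponential decay from analyticity and high-order vanishing is a classical principle; see [9], and [10] for quantum systems. Such arguments usually involve $\ln Z_L$ and so require a zero-free region. Applying the principle to $\operatorname{tr}t_N^L-\Lambda_N^L$ avoids this.

## 2. The integral equation

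From now on $\beta$ is complex. For $N\in\{1,2,\dots,\infty\}$ put $\delta=\beta\kappa/N$, with $\delta=0$ if $N=\infty$, and

$$d_N(x)=-\beta h-\beta\kappa\int_{-1}^1E(x+s\delta)\,ds\qquad(x\in\Gamma).$$

Thus $d_\infty=-\beta e_0$. The function $E$ is bounded on $\epsilon/2\le|x|\le3\epsilon/2$. We can therefore fix $r>0$ such that $|\delta|\le\epsilon/2$ and $\|d_N\|\le\frac12$ for all $|\beta|<r$ and all $N$. Moreover $\|d_N\|=O(|\beta|)$, and $d_N\to d_\infty$ in $C(\Gamma)$.

**Lemma 1.** For $|\beta|<r$ and $N\le\infty$, the equation

$$\mathfrak A_N=d_N-\mathcal K\ell_N,\qquad \ell_N=\ln(1+e^{\mathfrak A_N}),\tag{5}$$

has exactly one solution in the closed unit ball of $C(\Gamma)$. It is holomorphic in $\beta$ and satisfies

$$\|\mathfrak A_N\|\le2\|d_N\|,\qquad\|\mathfrak A_N-\mathfrak A_\infty\|\le2\|d_N-d_\infty\|.$$

*Proof.* By (1), $\|\mathcal K\|\le\frac12$. By Cauchy's theorem, $\mathcal K$ annihilates constants. So (5) reads

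$$\mathfrak A_N=d_N-\mathcal K\varphi(\mathfrak A_N),\qquad\varphi(z)=\ln\frac{1+e^z}2 .$$

Here $\varphi(0)=0$, and $|\varphi'(z)|=|1+e^{-z}|^{-1}\le1$ for $|z|\le1$. The right side is thus a $\frac12$-contraction of the closed unit ball into itself. This gives existence, uniqueness and both inequalities. The iterates starting from $0$ are holomorphic in $\beta$ and converge uniformly. ∎

The case $N=\infty$ is part (a), with $\mathfrak A=\mathfrak A_\infty$.

Now let

$$a(x)=\frac{\sinh(x+\eta)}{\sinh\eta},\qquad b(x)=\frac{\sinh x}{\sinh\eta},$$

and define, for finite $N$,

$$\Lambda_N(\beta)=e^{\beta h/2}\,a(-\delta)^{2N}\exp\oint E(y)\,\ell_N(y)\frac{dy}{2\pi i}.\tag{6}$$

We have $a(-\delta)=1-\beta J\Delta/N+O(N^{-2})$ uniformly for $|\beta|<r$. By Lemma 1, the functions $\Lambda_N$ are therefore holomorphic on $|\beta|<r$ and bounded there uniformly in $N$. Since $E$ has residue $1$ at $0$, we also get

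$$\Lambda_N(0)=2,\qquad\Phi(0)=\ln2,\qquad\lim_{N\to\infty}\Lambda_N=e^{\Phi}.\tag{7}$$

## 3. The quantum transfer matrix

On $\mathbb C^2\otimes\mathbb C^2$, in the basis $\uparrow\uparrow,\uparrow\downarrow,\downarrow\uparrow,\downarrow\downarrow$, let

$$R(x)=\begin{pmatrix}a&0&0&0\\0&b&1&0\\0&1&b&0\\0&0&0&a\end{pmatrix},\qquad\bar R(x)=\begin{pmatrix}a&0&0&1\\0&b&0&0\\0&0&b&0\\1&0&0&a\end{pmatrix},$$

where $a=a(x)$ and $b=b(x)$. The matrix $\bar R$ is the partial transpose of $R$ in either factor. Both matrices commute with the flip $P=R(0)$. Subscripts indicate the tensor factors on which an operator acts.

With $G=e^{\beta h\sigma^z/2}$, the quantum transfer matrix of [1] is the operator

$$t_N=\operatorname{tr}_0\big[\bar R_{0,2N}(-\delta)\,R_{0,2N-1}(-\delta)\cdots\bar R_{02}(-\delta)\,R_{01}(-\delta)\,G_0\big]$$

on $(\mathbb C^2)^{\otimes2N}$. It is entire in $\beta$.

**Lemma 2.**

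1. For fixed $L\ge2$ and $\beta$, $\operatorname{tr}t_N^L\to Z_L$ as $N\to\infty$.
2. There is $M$ such that $|\operatorname{tr}t_N^L|\le M^L$ for all $N,L\ge1$ and $|\beta|<r$.
3. At $\beta=0$, the matrix $t_N$ has rank at most one.

*Proof.* Let $\tau(x)=\operatorname{tr}_0[R_{01}(x)\cdots R_{0L}(x)]$, acting on $(\mathbb C^2)^{\otimes L}$, and put $\tau=\tau(-\delta)$. Write $t_N^L$ using $L$ copies of the space $0$, and take the traces over the spaces $1,\dots,2N$ first. Each odd space produces $\tau$, and each even space produces its transpose $\tau^{\mathsf T}$. This gives the standard identity

$$\operatorname{tr}t_N^L=\operatorname{tr}\big[(\tau^{\mathsf T}\tau)^Ne^{\beta hS}\big].\tag{8}$$

*Part 1.* The operator $U=\tau(0)$ is the cyclic shift, a real orthogonal matrix. Also

$$PR'(0)=\frac{\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y+\Delta(\sigma^z\otimes\sigma^z+1)}{2\sinh\eta}.$$

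The product rule gives $\tau'(0)=UH_L^0/(2\kappa)$. Since $H_L^0$ is symmetric, $\tau^{\mathsf T}\tau=1-\beta H_L^0/N+O(N^{-2})$ at fixed $L$. Now use (8) and $[H_L^0,S]=0$.

*Part 2.* Put $\gamma=1+\|R(-\delta)-P\|$, in operator norm. Then $\gamma\le1+c/N$, with $c$ independent of $N$ and of $|\beta|<r$. Expanding each factor $R$ as $P+(R-P)$ gives

$$\|R_{01}\cdots R_{0L}-P_{01}\cdots P_{0L}\|\le\gamma^L-1 .$$

A partial trace over $\mathbb C^2$ at most doubles the norm. Hence $\|\tau\|\le1+2(\gamma^L-1)\le\gamma^{2L}$. By (8),

$$|\operatorname{tr}t_N^L|\le2^L\gamma^{4NL}e^{r|h|L/2}\le\big(2e^{4c+r|h|/2}\big)^L .$$

*Part 3.* The matrix $\bar P=\bar R(0)$ has rank one, and $\bar P_{0,2j}P_{0,2j-1}=P_{0,2j-1}\bar P_{2j-1,2j}$. So at $\beta=0$,

$$t_N=\operatorname{tr}_0\big[P_{0,2N-1}\cdots P_{03}P_{01}\big]\cdot\bar P^{\otimes N},$$

and the last factor has rank one. ∎

We enlarge $M$ so that also $|\Lambda_N|\le M$ on $|\beta|<r$ for all $N$.

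## 4. $\Lambda_N$ is an eigenvalue near $\beta=0$

### Two textbook facts

For $\theta_1,\dots,\theta_{2N}\in\mathbb C$ let

$$\mathsf M(x)=R_{0,2N}(x-\theta_{2N})\cdots R_{01}(x-\theta_1)\,G_0=\begin{pmatrix}A(x)&B(x)\\ *&D(x)\end{pmatrix},\qquad\mathsf t(x)=A(x)+D(x),$$

where the $2\times2$ matrix structure refers to the space $0$. The all-up vector $\Omega$ is an eigenvector of $A(x)$ and of $D(x)$, with respective eigenvalues

$$\alpha_1(x)=e^{\beta h/2}\prod_ja(x-\theta_j),\qquad\alpha_2(x)=e^{-\beta h/2}\prod_jb(x-\theta_j).$$

The matrix $R$ commutes with $G\otimes G$ and satisfies the Yang–Baxter equation

$$R_{12}(x-y)R_{13}(x-z)R_{23}(y-z)=R_{23}(y-z)R_{13}(x-z)R_{12}(x-y).$$

We use two standard consequences.

**(F1)** *The characteristic polynomial of $\mathsf t(x)$ is symmetric in $\theta_1,\dots,\theta_{2N}$.*

For generic $\theta$ the matrix $R_{j+1,j}(\theta_{j+1}-\theta_j)$ is invertible. By the Yang–Baxter equation, conjugating by it and swapping sites $j$ and $j+1$ exchanges $\theta_j$ with $\theta_{j+1}$. The general case follows by continuity.

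**(F2) Algebraic Bethe ansatz** ([11, Ch. VII]; see also [12, §2.5]). *Let $\lambda_1,\dots,\lambda_n$ be distinct modulo $i\pi$, and put*

$$Q(x)=\prod_k\sinh(x-\lambda_k),\qquad\Theta(x)=\frac{\alpha_1(x)Q(x-\eta)+\alpha_2(x)Q(x+\eta)}{Q(x)},\qquad\Psi=B(\lambda_1)\cdots B(\lambda_n)\Omega .$$

*If $\Theta$ has no pole at any $\lambda_k$, then $\mathsf t(x)\Psi=\Theta(x)\Psi$ for all $x$.*

We recall the reason. The Yang–Baxter equation gives $[B(x),B(y)]=0$ and

$$b(y-x)A(x)B(y)=a(y-x)B(y)A(x)-B(x)A(y),$$
$$b(x-y)D(x)B(y)=a(x-y)B(y)D(x)-B(x)D(y).$$

Moving $A(x)$ and $D(x)$ to the right, and using the symmetry of $\Psi$ in the $\lambda_k$, one obtains

$$\mathsf t(x)\Psi=\Theta(x)\Psi-\sum_k\frac{\operatorname{Res}_{\lambda_k}\Theta}{\sinh(x-\lambda_k)}\,B(x)\prod_{j\ne k}B(\lambda_j)\,\Omega .$$

Fact (F2) does not assert that $\Psi\ne0$. We check this separately below.

### The eigenvalue

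**Lemma 3.** Fix $N<\infty$. For all sufficiently small complex $\beta\ne0$, the number $\Lambda_N(\beta)$ is an eigenvalue of $t_N$. The required smallness may depend on $N$.

*Proof.* Direct computation gives

$$\bar R(-\delta)=-(1\otimes\sigma^y)\,R(\delta-\eta)\,(1\otimes\sigma^y).$$

So $t_N$ is similar to $(-1)^N\mathsf t(0)$ with the $\theta_j$ alternating between $\delta$ and $\eta-\delta$. By (F1) the eigenvalues are unchanged if we take instead

$$\theta_1=\dots=\theta_N=\delta,\qquad\theta_{N+1}=\dots=\theta_{2N}=\eta-\delta .$$

Then

$$\alpha_1(x)=e^{\beta h/2}\Big[\frac{\sinh(x-\delta+\eta)\sinh(x+\delta)}{\sinh^2\eta}\Big]^N,\qquad\alpha_2(x)=e^{-\beta h/2}\Big[\frac{\sinh(x-\delta)\sinh(x+\delta-\eta)}{\sinh^2\eta}\Big]^N .$$

*Step 1: the roots.* Since $E$ is the logarithmic derivative of $\sinh x/\sinh(x+\eta)$, equation (5) shows that $\mathfrak a=e^{\mathfrak A_N}$ is given by

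$$\mathfrak a(x)=e^{-\beta h}\Big[\frac{\sinh(x-\delta)\sinh(x+\delta+\eta)}{\sinh(x+\delta)\sinh(x-\delta+\eta)}\Big]^Ne^{-\mathcal K\ell_N(x)}.\tag{9}$$

The function $\mathcal K\ell_N=\mathcal K\varphi(\mathfrak A_N)$ is holomorphic near $\overline{\mathbb D}$ and is $O(|\beta|)$ there. So (9) extends $\mathfrak a$ to $\overline{\mathbb D}$ in the form

$$\mathfrak a(x)=\Big(\frac{x-\delta}{x+\delta}\Big)^NW(x),$$

where $W$ is holomorphic and zero-free, and $W\to1$ uniformly as $\beta\to0$.

On $\Gamma$ we have $\operatorname{Re}(1+\mathfrak a)>0$. The only pole in $\mathbb D$ is $-\delta$, of order $N$. By the argument principle, $1+\mathfrak a$ has exactly $N$ zeros $\lambda_1,\dots,\lambda_N$ in $\mathbb D$. As $\beta\to0$,

$$(z+1)^N\big(1+\mathfrak a(\delta z)\big)\longrightarrow(z+1)^N+(z-1)^N$$

locally uniformly in $z\in\mathbb C$. The limit has $N$ distinct zeros, namely $z=(1+\omega)/(1-\omega)$ with $\omega^N=-1$. By Hurwitz's theorem the $\lambda_k$ are distinct for small $\beta$, and they tend to $0$. We use these $\lambda_k$ in (F2).

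*Step 2: a Cauchy integral.* Put

$$q(x)=\frac{Q(x)}{\sinh^N(x+\delta)},\qquad p=\frac{1+\mathfrak a}q,\qquad I(x)=\oint\coth(x-y)\,\ell_N(y)\frac{dy}{2\pi i}.$$

The function $p$ is holomorphic and zero-free on $\overline{\mathbb D}$. Call $x$ *exterior* if $x\notin\overline{\mathbb D}+i\pi\mathbb Z$. We claim that

$$e^{I(x)}=q(x)\quad(x\text{ exterior}),\qquad e^{-I(x)}=p(x)\quad(x\in\mathbb D).\tag{10}$$

Define $u(y)=\sum_k\int_{\lambda_k}^{-\delta}\coth(y-z)\,dz$, integrating along segments. This is a logarithm of $q$ on $\Gamma$ and at exterior points. Hence $\ell_N=u+\log p$ on $\Gamma$, for a branch of $\log p$ holomorphic on $\overline{\mathbb D}$. For $z\in\mathbb D$, the residue theorem gives

$$\oint\coth(x-y)\coth(y-z)\frac{dy}{2\pi i}=\begin{cases}\coth(x-z),&x\text{ exterior},\\0,&x\in\mathbb D.\end{cases}$$

So $u$ contributes $u(x)$ to $I(x)$ in the first case and $0$ in the second. By Cauchy's formula, $\log p$ contributes $0$ in the first case and $-\log p(x)$ in the second. This proves (10).

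*Step 3: the function $\Theta$.* For $x\in\mathbb D$ the points $x\pm\eta$ are exterior, by (1), and $\mathcal K\ell_N(x)=I(x-\eta)-I(x+\eta)$. Inserting (10) into (9) gives

$$\mathfrak a(x)=\frac{\alpha_2(x)\,Q(x+\eta)}{\alpha_1(x)\,Q(x-\eta)} .$$

Therefore, in $\mathbb D$,

$$\Theta(x)=\alpha_1(x)\frac{Q(x-\eta)}{Q(x)}\big(1+\mathfrak a(x)\big)=e^{\beta h/2}\Big[\frac{\sinh(x-\delta+\eta)\sinh(x+\delta-\eta)}{\sinh^2\eta}\Big]^Nq(x-\eta)\,p(x).$$

The right side is holomorphic in $\mathbb D$, so (F2) applies. By (10) and (6),

$$(-1)^N\Theta(0)=e^{\beta h/2}\,a(-\delta)^{2N}\,e^{I(-\eta)-I(0)}=\Lambda_N .$$

*Step 4: $\Psi\ne0$.* Write $\mathsf M=\mathsf M''\mathsf M'$, where $\mathsf M''$ contains the factors with $j>N$. Then $B=A''B'+B''D'$. Let $\langle\Uparrow|$ be the all-up covector on the sites $j>N$. From the form of $R$,

$$\langle\Uparrow|B''(x)=0,\qquad\langle\Uparrow|A''(x)=b(x+\delta)^N\langle\Uparrow| .$$

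Contracting $\Psi$ with this covector therefore gives

$$\langle\Uparrow|\Psi=\prod_kb(\lambda_k+\delta)^N\cdot B'(\lambda_1)\cdots B'(\lambda_N)\,|\uparrow\cdots\uparrow\rangle .\tag{11}$$

The scalar factor is non-zero because $\lambda_k\ne-\delta$.

As $\beta\to0$, each $\mathsf M'(\lambda_k)$ tends to $P_{0N}\cdots P_{01}$. So each $B'(\lambda_k)$ tends to the shift

$$|s_1\cdots s_{N-1}\uparrow\rangle\mapsto|\downarrow s_1\cdots s_{N-1}\rangle,\qquad|s_1\cdots s_{N-1}\downarrow\rangle\mapsto0 .$$

The $N$-th power of this shift sends $|\uparrow\cdots\uparrow\rangle$ to $|\downarrow\cdots\downarrow\rangle$. Hence (11) is non-zero for small $\beta\neq0$, and $\Psi$ is an eigenvector of $(-1)^N\mathsf t(0)$ with eigenvalue $\Lambda_N$. ∎

The component used in Step 4 is Korepin's domain-wall partition function [13]. We needed only its value at the point where every $R$ is a permutation.

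## 5. Proof of the theorem

### The estimate (4)

Fix $N$ and $L$. For small $\beta\ne0$, list the eigenvalues of $t_N$ with algebraic multiplicity as $\mu_1,\dots,\mu_{4^N}$. By Lemma 3 we may take $\mu_1=\Lambda_N$.

By Lemma 2(3), the exterior square $\wedge^2t_N$ vanishes at $\beta=0$. Its norm is therefore $O(|\beta|)$, and so are its eigenvalues $\mu_i\mu_j$, $i<j$. Since $\mu_1\to2$, we get $\mu_j=O(|\beta|)$ for all $j\ge2$. Thus

$$F(\beta):=\operatorname{tr}t_N^L-\Lambda_N^L=\sum_{j\ge2}\mu_j^L=O(|\beta|^L)\qquad(\beta\to0).$$

The implied constant depends on $N$ and $L$. We use only the consequence that $F$ vanishes to order at least $L$ at $0$.

The function $F$ is holomorphic on the whole disc $|\beta|<r$, where $|F|\le2M^L$ by the choice of $M$. The maximum principle applied to $F(\beta)/\beta^L$ gives $|F(\beta)|\le2M^L(|\beta|/r)^L$. This is (4). ∎

### Parts (b) and (c)

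Let $N\to\infty$ in (4) at fixed $L\ge2$. By Lemma 2(1) and (7),

$$\big|Z_L-e^{L\Phi}\big|\le2(C|\beta|)^L\qquad(|\beta|<r).\tag{12}$$

Take $\beta_0=r/(M+2)$. For $|\beta|<\beta_0$ we have $C|\beta|<1$. The Schwarz lemma and (7) also give

$$|\Lambda_N-2|\le|\beta|/\beta_0<1,\qquad|e^\Phi-2|\le|\beta|/\beta_0<1 .\tag{13}$$

In particular $|e^\Phi|>1$, so (12) shows that $Z_Le^{-L\Phi}\to1$.

Now let $0\le\beta<\beta_0$. Then $Z_L>0$, so $e^\Phi=\lim Z_{L+1}/Z_L$ is positive. As $\Phi$ is continuous and $\Phi(0)=\ln2$, the function $\Phi$ is real on $[0,\beta_0)$. Hence $L^{-1}\ln Z_L\to\Phi$, which is (b).

Taking $L=2$ in (12) gives

$$e^{2\Phi}=4-\beta\operatorname{tr}H_2+O(\beta^2)=4(1-2\beta J\Delta)+O(\beta^2),$$

which is (c). ∎

### Part (d)

For $\eta=-i\zeta$, the kernel $K$ is holomorphic and bounded on $|\operatorname{Im}x|<3\rho/4$. So $\mathcal K$ is a bounded map from $C(\Gamma)$ to the bounded holomorphic functions on $\mathcal S$. In particular

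$$\xi:=\beta^{-1}\mathfrak A+e_0=-\beta^{-1}\mathcal K\varphi(\mathfrak A)$$

is such a function. Since $\|\mathfrak A\|=O(\beta)$ and $\varphi'(0)=\frac12$, we have $\varphi(\mathfrak A)=\frac\beta2(\xi-e_0)+O(\beta^2)$ on $\Gamma$. Also $\mathcal K\xi=0$ by Cauchy's theorem. Hence

$$\xi=\tfrac12\mathcal Ke_0+O(\beta)\quad\text{uniformly on }\mathcal S .$$

If $\mathfrak c>0$, this gives $\xi\in\mathcal B_{\mathfrak c}$ for small $\beta$. If $\mathfrak c=0$, then $K\equiv0$, because $\mathcal Ke_0=2\kappa K$. In that case $\xi=0\in\mathcal B_{\mathfrak c}$.

Conversely, let $\tilde{\mathfrak A}$ be any solution of (2) with $\beta^{-1}\tilde{\mathfrak A}+e_0\in\mathcal B_{\mathfrak c}$. On $\Gamma$ it satisfies $\|\tilde{\mathfrak A}\|\le\beta(\mathfrak c+\|e_0\|)$, which is at most $1$ for small $\beta$. By (a) it equals $\mathfrak A$ on $\Gamma$, and then on $\mathcal S$ by (2). Decreasing $\beta_0$ if necessary completes the proof of the theorem. ∎

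## 6. The spectral gap and the exchange of limits

The two statements on which the proof in [1] rests were not used above. Both follow from (4).

**Corollary.** Let $0<\beta<\beta_0$. For every $N\ge1$, the number $\Lambda_N$ in (6) is a real, algebraically simple eigenvalue of $t_N$, and $\Lambda_N>1$. All other eigenvalues have modulus at most $C\beta<1$. Moreover

$$\lim_{N\to\infty}\lim_{L\to\infty}\frac1L\ln\operatorname{tr}t_N^L=\lim_{L\to\infty}\lim_{N\to\infty}\frac1L\ln\operatorname{tr}t_N^L=-\beta f .$$

*Proof.* Let $\mu_j$ be the eigenvalues of $t_N$, with algebraic multiplicity. For small $z$,

$$\sum_j\frac{\mu_j}{1-z\mu_j}-\frac{\Lambda_N}{1-z\Lambda_N}=\sum_{L\ge1}z^{L-1}\big(\operatorname{tr}t_N^L-\Lambda_N^L\big).$$

By (4) the series converges for $|z|<1/(C\beta)$, so the left side has no pole in that disc. Each non-zero $\mu_j$ contributes residue $-1$ at $1/\mu_j$. The last term on the left contributes residue $+1$ at $1/\Lambda_N$, which lies in the disc by (13). Hence exactly one $\mu_j$ has modulus greater than $C\beta$, and it equals $\Lambda_N$.

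Since $\sinh^2\eta=\Delta^2-1$ is real, so are $\cosh\delta$ and $\sinh\delta/\sinh\eta$. Thus $t_N$ is a real matrix, and its unique eigenvalue of largest modulus is real. By (13), $\Lambda_N>1$.

Finally, (4) gives $L^{-1}\ln\operatorname{tr}t_N^L\to\ln\Lambda_N$ as $L\to\infty$, and $\ln\Lambda_N\to\Phi=-\beta f$ by (7). The other iterated limit equals $-\beta f$ by Lemma 2(1). ∎
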